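# Sequential Tests Controlling the False Discovery and Nondiscovery Rates at the Benjamini–Hochberg Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each of many independent data streams has a sequential test statistic whose type I and II boundary crossing probabilities are known, and that nothing else is known. We ask whether the Benjamini–Hochberg step values can be used, with no correction, to control both the false discovery rate (FDR) and the false nondiscovery rate (FNR) when streams may stop early in either direction. The standard sequential stepup procedure has been stated to do this. We show that it does not, and we find its worst case. At nominal levels $\alpha$ and $\beta$ its FDR is at most $\alpha\{1+\log(1/(1-\beta))\}$, and this factor is sharp as $\alpha\to0$. If some parameters may lie in an indifference zone, its worst-case FDR is $\alpha\{\log(1/\alpha)-\log\log(1/\alpha)+\gamma-1+o(1)\}$, where $\gamma$ is Euler's constant. We then answer the question affirmatively. A procedure built from the same statistics and boundaries meets both Benjamini–Hochberg bounds for every number of streams and all levels. Its rejections and its acceptances each coincide with the output of a fixed sample procedure applied to valid $p$-values, so other fixed sample guarantees carry over to it unchanged.

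## 1 Introduction and Summary

The false discovery rate of Benjamini and Hochberg (1995) is the most widely used error metric in large testing problems. Given $J$ independent $p$-values, $J_0$ of them null, the stepup procedure with step values $w\alpha/J$ has FDR at most $J_0\alpha/J$. The type II counterpart is the false nondiscovery rate (Genovese and Wasserman, 2002; Sarkar, 2004). A fixed sample size generally allows only one of the two to be prescribed. When data accumulate over time, as in clinical trials, screening and online experiments, one can hope to prescribe both, and to stop each stream once its hypothesis is decided.

Bartroff and Song (2020) proposed a sequential stepup procedure for this purpose. It needs only marginal error bounds for each stream's statistic, so it accommodates overshoot-corrected likelihood ratio tests, group sequential boundaries and tests of composite hypotheses. They bounded its FDR and FNR under arbitrary dependence, with the harmonic factor of Benjamini and Yekutieli (2001), and stated that this factor can be dropped under independence. Bartroff (2018) treated tail probability error metrics in the same framework.

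Other approaches need more structure or pay a penalty. Johari et al. (2022) combined the Benjamini–Hochberg rule with always valid $p$-values, using the harmonic correction for general stopping rules. Jamieson and Jain (2018) allowed adaptive sampling at the cost of a factor of order $\log(1/\alpha)$; see also Su (2018). No penalty arises when every statistic is an e-process compared with the boundaries from Ville's inequality (Xu, Wang and Ramdas, 2021; Wang and Ramdas, 2022), but exactly calibrated boundaries are usually not of this form. Asymptotic optimality of likelihood ratio procedures is studied by He and Bartroff (2021) and Liu and Song (2026).

Example 4.1 below shows that the statement for independent streams fails, already for two streams. The basic question is therefore still open: *do marginal error bounds and independence suffice for sequential control of both FDR and FNR with the uncorrected Benjamini–Hochberg step values?* We settle it, and we determine how far the existing procedure falls short.

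1. A new procedure, with the same statistics and critical values, has FDR at most $J_0\alpha/J$ and FNR at most $J_1\beta/J$, where $J_1$ is the number of true alternatives (Theorem 3.2). This follows from an exact reduction to fixed sample procedures that is valid under any dependence (Theorem 3.1).
2. When every parameter lies in its null or its alternative, the sequential stepup procedure inflates the FDR bound by at most $1+\log(1/(1-\beta))$. No smaller factor works for all $\alpha$ (Theorem 4.1).
3. Otherwise the inflation is unbounded as $\alpha\to0$, and we find it up to $o(1)$ (Theorem 4.2).

The defect comes from timing. The time at which a null statistic crosses a boundary can carry information about which boundary it crosses, and that time also affects how many other hypotheses are rejected. We remove this effect by sliding the continuation interval, so that its two ends move in the same direction. The existing procedure shrinks the interval from both ends.

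Section 2 gives the setup, and Section 3 the new procedure. Section 4 analyzes the sequential stepup procedure. Section 5 discusses critical values and sample size, and Section 6 concludes. Proofs are collected in Section 7.

## 2 Setup

### 2.1 Streams, Hypotheses, and Error Rates

Write $[J]=\{1,\dots,J\}$. Stream $j\in[J]$ is a random sequence $X^{(j)}_1,X^{(j)}_2,\dots$, defined whether or not it is observed. Its terms may be vectors or groups of observations and may be dependent. Its law has a parameter $\theta_j$, and we test $\theta_j\in H_j$ against $\theta_j\in G_j$, where $H_j\cap G_j=\emptyset$. Put
$$\mathcal T=\{j:\theta_j\in H_j\},\qquad \mathcal F=\{j:\theta_j\in G_j\},\qquad J_0=|\mathcal T|,\qquad J_1=|\mathcal F|.$$
A stream in neither set is called *indifferent*. An example is $\theta_j=1/2$ when testing $\theta_j\le0$ against $\theta_j\ge1$. "Independent streams" always means that all $J$ sequences are mutually independent.

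A procedure ends by rejecting the null hypotheses in a set $\mathcal R$ and accepting those in $\mathcal A=[J]\setminus\mathcal R$. With $R=|\mathcal R|$ and $V=|\mathcal R\cap\mathcal T|$,
$$\mathrm{FDR}=E\,\frac{V}{R\vee1},\qquad \mathrm{FNR}=E\,\frac{|\mathcal A\cap\mathcal F|}{|\mathcal A|\vee1}.$$

### 2.2 Statistics and Critical Values

Let $\Lambda^{(j)}_n$ be a function of the first $n$ terms of stream $j$. Fix *step values* $0<\alpha_1<\dots<\alpha_J<1$ and $0<\beta_1<\dots<\beta_J<1$, and *critical values*
$$a_1\le\dots\le a_J<b_J\le\dots\le b_1 .$$
Boundaries that depend on $j$ or $n$ reduce to this form after recoding the statistics. As in Bartroff and Song (2020) and Bartroff (2018), we assume that for all $w\in[J]$,
$$P\big(\exists n:\ \Lambda^{(j)}_n\ge b_w,\ \Lambda^{(j)}_m>a_1\text{ for all }m<n\big)\le\alpha_w,\qquad j\in\mathcal T,\tag{1}$$
$$P\big(\exists n:\ \Lambda^{(j)}_n\le a_w,\ \Lambda^{(j)}_m<b_1\text{ for all }m<n\big)\le\beta_w,\qquad j\in\mathcal F.\tag{2}$$
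We also assume that
$$\text{every }\Lambda^{(j)}\text{ leaves }(a_1,b_1)\text{ with probability one.}\tag{3}$$
The *Benjamini–Hochberg step values* for $\alpha,\beta\in(0,1)$ are
$$\alpha_w=w\alpha/J,\qquad \beta_w=w\beta/J.\tag{4}$$

## 3 Procedures Controlling the FDR and FNR

### 3.1 Windows and Ranks

For $w\in[J]$, define *window* $w$ to be the interval $(a_{J+1-w},\,b_w)$. Call stream $j$ *high* at $w$ if $\Lambda^{(j)}$ first leaves this window through the top, and *low* at $w$ otherwise.

Both endpoints are nonincreasing in $w$. A stream that is high at $w$ is therefore high at $w+1$, and it has left window $w+1$ no later. All $J$ outcomes are summarized by the *rank*
$$\sigma_j=\min\{w:\text{stream }j\text{ is high at }w\},\qquad \min\emptyset=J+1 .$$
Every window lies inside $(a_1,b_1)$, so (1) and (2) give
$$P(\sigma_j\le w)\le\alpha_w\quad(j\in\mathcal T),\qquad P(\sigma_j>w)\le\beta_{J+1-w}\quad(j\in\mathcal F).\tag{5}$$

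We apply to the ranks the stepup–down rule of Tamhane, Liu and Dunnett (1998). Fix an *order* $\lambda\in[J]$. For $\sigma\in[J+1]^J$ let $u(w)=|\{j:\sigma_j\le w\}|$. Say that $w\in\{0,\dots,J+1\}$ is *met* if $u(w)\ge w$, so that $0$ is always met and $J+1$ never is. Set
$$R_\lambda(\sigma)=\begin{cases}\min\{w>\lambda: w\text{ is not met}\}-1,&\text{if }\lambda\text{ is met},\\ \max\{w<\lambda: w\text{ is met}\},&\text{otherwise},\end{cases}$$
and $\mathcal R_\lambda(\sigma)=\{j:\sigma_j\le R_\lambda(\sigma)\}$. This is a stepdown rule for $\lambda=1$ and a stepup rule for $\lambda=J$. The usual fixed sample version has "$p_j\le\alpha_w$" in place of "$\sigma_j\le w$".

### 3.2 The Generic Sliding Window Procedure

Partial data give bounds $\sigma_j^-\le\sigma_j\le\sigma_j^+$. Here $\sigma_j^+$ is the least $w$ at which stream $j$ has been seen to be high, or $J+1$ if there is none. Likewise $\sigma_j^--1$ is the greatest $w$ at which it has been seen to be low, or $0$ if there is none.

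The **Sliding Window Procedure** of order $\lambda$ starts with all streams active and repeats the following steps until no stream is active.

1. Take the next observation from every active stream, and update $\sigma^-$ and $\sigma^+$.
2. Reject $H_j$ for each $j\in\mathcal R_\lambda(\sigma^+)$. Accept $H_j$ for each $j\notin\mathcal R_\lambda(\sigma^-)$.
3. Retire stream $j$ permanently if $H_j$ has been decided or if $\sigma_j^-=\sigma_j^+$.

With the convention $\alpha_{J+1}=\beta_{J+1}=1$, define
$$P_j=\alpha_{\sigma_j},\qquad Q_j=\beta_{J+2-\sigma_j}.$$
Each is a function of stream $j$ alone, although the procedure may stop before learning its value.

**Theorem 3.1.** *Assume (1)–(3), with any dependence between streams.*

1. *With probability one the procedure terminates, decides every hypothesis, and rejects exactly $\mathcal R_\lambda(\sigma)$. No stream is sampled after it leaves $(a_1,b_1)$.*
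2. *For all $t\in[0,1]$, $P(P_j\le t)\le t$ if $j\in\mathcal T$, and $P(Q_j\le t)\le t$ if $j\in\mathcal F$.*
3. *The rejected set is the output of the fixed sample stepup–down procedure of order $\lambda$ applied to $(P_j)$ with step values $(\alpha_w)$. The accepted set is the output of the one of order $J+1-\lambda$ applied to $(Q_j)$ with step values $(\beta_w)$.*

### 3.3 Error Control for Independent Streams

**Theorem 3.2.** *Let the streams be independent, possibly including indifferent ones, and assume (1)–(3).*

1. *With the step values (4), the sliding window procedure of any order satisfies*
$$\mathrm{FDR}\le\frac{J_0}{J}\,\alpha\qquad\text{and}\qquad \mathrm{FNR}\le\frac{J_1}{J}\,\beta .$$
*If $\lambda=J$ and the type I bounds in (5) are all equalities, then $\mathrm{FDR}=J_0\alpha/J$. If $\lambda=1$ and the type II bounds in (5) are all equalities, then $\mathrm{FNR}=J_1\beta/J$.*
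2. *With $\lambda=1$, $\alpha_w=w\alpha/\{J+1-w(1-\alpha)\}$ and $\beta_w=w\beta/J$, it satisfies $\mathrm{FDR}\le\alpha$ and $\mathrm{FNR}\le J_1\beta/J$.*

**Remark 3.1.**

(A) The step values in part 2 are the adaptive ones of Gavrilov, Benjamini and Sarkar (2009).

(B) Given Theorem 3.1, the proof uses known fixed sample arguments; see Sarkar (2002) for stepup–down rules and Sarkar (2004) for the FNR. The new step is the reduction itself, in which one rank per stream serves both error types.

(C) Results for dependent $p$-values carry over in the same way. For example, the FDR bound in part 1 persists when $(P_j)$ is positively regression dependent on each null coordinate (Blanchard and Roquain, 2008).

(D) Conditions (1) and (2) enter only through the weaker conditions (5).

## 4 The Worst Case of the Sequential Stepup Procedure

The procedure of Bartroff and Song (2020) uses the step values (4) and can be described as follows. Suppose that $r$ hypotheses have been rejected and $c$ accepted before time $n$. Observe $\Lambda_n^{(j)}$ for each undecided $j$. Among these streams,

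- reject the largest set $\mathcal S$ such that $\Lambda^{(j)}_n\ge b_{r+|\mathcal S|}$ for all $j\in\mathcal S$;
- accept the largest set $\mathcal S'$ such that $\Lambda^{(j)}_n\le a_{c+|\mathcal S'|}$ for all $j\in\mathcal S'$.

Both families of sets are closed under unions, so the largest sets exist. They are disjoint because $a_J<b_J$.

In the examples we specify the law of each statistic under the true parameter and take the statistic itself as the data. Under the opposite hypothesis, the statistic can be taken to jump at once to the correct outer boundary.

**Example 4.1.** Let $J=2$ and $(a_1,a_2,b_2,b_1)=(-2,-1,1,2)$. The two streams are independent and have the following paths.

| Stream | Path | Probability | Rank |
|---|---|---|---|
| 1 (null) | $1,-2$ | $\alpha/2$ | 2 |
| | $0,0,2$ | $\alpha/2$ | 1 |
| | $-2$ | $1-\alpha$ | 3 |
| 2 (alternative) | $1,-2$ | $\beta/2$ | 2 |
| | $2$ | $1-\beta/2$ | 1 |

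Conditions (1)–(4) hold. On the first null path, the stepup procedure rejects both hypotheses at time 1. On the second it rejects $H_1$ at time 3, and with probability $\beta/2$ it has already accepted $H_2$. Hence
$$\mathrm{FDR}=\frac\alpha2+\frac{\alpha\beta}8>\frac{J_0}{J}\,\alpha .$$
The sliding window procedure of order 2 rejects both hypotheses on both of these null paths, and its FDR is $\alpha/2$.

### 4.1 No Indifferent Streams

Let $F(\alpha,\beta)$ be the supremum of the FDR of the sequential stepup procedure over all $J$ and all independent streams satisfying (1)–(4) with $J_0+J_1=J$.

**Theorem 4.1.** *For such streams the sequential stepup procedure satisfies*
$$\mathrm{FDR}\le\frac{J_0\alpha}{J}\Big(1+\log\frac1{1-\beta}\Big),\qquad \mathrm{FNR}\le\frac{J_1\beta}{J}\Big(1+\log\frac1{1-\alpha}\Big).$$
*Moreover, for each $\beta\in(0,1)$,*
$$\lim_{\alpha\to0}\frac{F(\alpha,\beta)}{\alpha}=1+\log\frac1{1-\beta}.$$

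Thus the FDR can exceed $\alpha$ itself. At $\beta=0.2$ the factor is about $1.22$.

### 4.2 Indifferent Streams

Define $F^*(\alpha,\beta)$ in the same way but without the requirement $J_0+J_1=J$. This also covers truncated designs that carry no power guarantee.

**Theorem 4.2.** *Let $L=\log(1/\alpha)$ and let $\gamma$ be Euler's constant. As $\alpha\to0$, uniformly in $\beta\in(0,1)$,*
$$F^*(\alpha,\beta)=\alpha\{L-\log L+\gamma-1+o(1)\}.$$

**Remark 4.1.** Su (2018) obtained the bound $\alpha(1+L)$ when the null $p$-values are independent and the others may depend on them arbitrarily. By Theorem 4.2, timing alone reproduces the leading term of this bound, and full independence saves only about $\alpha\log L$.

Both of our lower bounds adapt the staircase configurations used for dependent $p$-values (see Lehmann and Romano, 2005, and Su, 2018). The clock supplies the coordination that dependence supplies there.

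## 5 Implementation

### 5.1 Critical Values

Any critical values computed for the sequential stepup procedure can be used unchanged. By Remark 3.1(D) one may instead calibrate the windows directly. Window $w$ need only be a sequential test with error probabilities at most $\alpha_w$ and $\beta_{J+1-w}$, with the endpoints ordered as in Section 2.2.

Suppose that each stream is i.i.d., both hypotheses are simple, and $\Lambda^{(j)}$ is the log-likelihood ratio. Ville's inequality shows that
$$b_w=\log\frac{J}{w\alpha},\qquad a_w=\log\frac{w\beta}{J}\tag{6}$$
satisfy (1), (2) and (4). Allowing for overshoot gives narrower boundaries.

### 5.2 Sampling in Rounds

If streams can be paused and resumed, $\mathcal R_\lambda(\sigma)$ can also be computed in rounds. First sample each stream until it has left window $\lambda$. If $\lambda$ is met, treat windows $\lambda+1,\lambda+2,\dots$ in turn until an index is not met. Otherwise treat windows $\lambda-1,\lambda-2,\dots$ until one is met. In each round, new data are drawn only from streams that have not yet left the current window.

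The decisions are the same as in Section 3.2. The next bound on the sample size $N_j$ of stream $j$ depends on $J$ only through the proportions $J_0/J$ and $J_1/J$.

**Theorem 5.1.** *Let the streams be independent, each i.i.d. with simple hypotheses. Suppose that the log-likelihood ratio increment $Z_j$ has $EZ_j^2<\infty$ and $I_j=|EZ_j|>0$. Use the step values (4), critical values that satisfy (5) and are no wider than (6), and $\lambda=\lceil J/2\rceil$. Sampling in rounds gives*
$$EN_j\le\frac1{I_j}\log\frac{2J}{(1-\beta)\alpha J_1}+\frac{EZ_j^2}{I_j^2}\qquad(j\in\mathcal F),$$
$$EN_j\le\frac1{I_j}\log\frac{2J}{(1-\alpha)\beta J_0}+\frac{EZ_j^2}{I_j^2}\qquad(j\in\mathcal T).$$

## 6 Conclusions and Discussion

For independent streams, marginal error bounds suffice for simultaneous sequential control of the FDR and FNR at the Benjamini–Hochberg levels. The sliding window procedure achieves this with the same inputs as the sequential stepup procedure. The latter remains valid after the modest correction in Theorem 4.1 if no parameter is indifferent. In general it needs a correction of order $\log(1/\alpha)$.

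The examples behind Section 4 are artificial. They show what can be deduced from (1)–(3), and they do not imply that standard statistics suffer comparable inflation. Their sharpness is asymptotic in $\alpha$, and we have not determined $F$ or $F^*$ at a fixed level. It would also be useful to know which correlated streams have positively regression dependent ranks.

## 7 Proofs and Auxiliary Results

We use the following elementary bound twice. If $Y$ is a sum of $k$ independent Bernoulli variables with means at least $p$, then
$$E\,\frac{k+1}{Y+1}\le\frac1p,\qquad\text{and so}\qquad E\log\frac{k+1}{Y+1}\le\log\frac1p .\tag{7}$$
Indeed, when all means equal $p$ the first expectation is $\{1-(1-p)^{k+1}\}/p$. The general case follows by stochastic ordering, and the second bound by Jensen's inequality.

### 7.1 Proofs of the Results in Section 3

**Lemma 7.1.** *Let $R=R_\lambda(\sigma)$ and $\mathcal R=\mathcal R_\lambda(\sigma)$.*

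(a) *$|\mathcal R|=R$, and $\mathcal R=\{j:\sigma_j\le R+1\}$.*

(b) *Lowering ranks can only enlarge $\mathcal R$.*

(c) *If $\sigma_j'=J+2-\sigma_j$ for all $j$, then $\mathcal R_{J+1-\lambda}(\sigma')=[J]\setminus\mathcal R$.*

(d) *$\mathcal R$ is unchanged if the rank of a member is lowered, or the rank of a nonmember is raised.*

*Proof.* In both cases of the definition, $R$ is met and $R+1$ is not. Hence $R\le u(R)\le u(R+1)\le R$, which gives (a).

Lowering ranks enlarges the set of met indices. This cannot decrease $R$, which gives (b).

For (c), the counting function of $\sigma'$ is $u'(v)=J-u(J+1-v)$. So $v$ is met for $\sigma'$ exactly when $J+1-v$ is not met for $\sigma$. In either case of the definition this gives $R_{J+1-\lambda}(\sigma')=J-R$. The corresponding set is $\{j:\sigma_j\ge R+2\}$, which is the complement of $\mathcal R$ by (a).

For (d), lowering a rank $\sigma_j\le R$ leaves $u(w)$ unchanged for $w\ge R$ and keeps every met index met. If $R<\lambda$, the status of $R,\dots,\lambda$ is unchanged. If $R\ge\lambda$, then $\lambda,\dots,R$ remain met and $R+1$ remains unmet. So $R$ and $\mathcal R$ are unchanged. The statement for nonmembers follows from (c). ∎

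*Proof of Theorem 3.1.* Part 2 restates (5). Next, $P_j\le\alpha_w$ exactly when $\sigma_j\le w$, and $Q_j\le\beta_w$ exactly when $\sigma_j'\le w$. Part 3 therefore follows from part 1 and Lemma 7.1(c).

For part 1, we have $\sigma^-\le\sigma\le\sigma^+$ at all times, with $\sigma^+$ nonincreasing and $\sigma^-$ nondecreasing. By Lemma 7.1(b),
$$\mathcal R_\lambda(\sigma^+)\subseteq\mathcal R_\lambda(\sigma)\subseteq\mathcal R_\lambda(\sigma^-).$$
Every decision thus agrees with $\mathcal R_\lambda(\sigma)$ and is never reversed. A stream that has left $(a_1,b_1)$ has left every window, so its rank is known and it is retired. By (3), sampling ends.

At that time every undecided stream has $\sigma_j^-=\sigma_j^+$. Let $\sigma^\circ$ equal $\sigma^-$ on the rejected streams and $\sigma^+$ on the others. It is obtained from $\sigma^+$ by lowering ranks of members of $\mathcal R_\lambda(\sigma^+)$. It is also obtained from $\sigma^-$ by raising ranks of nonmembers of $\mathcal R_\lambda(\sigma^-)$. Lemma 7.1(d) gives
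$$\mathcal R_\lambda(\sigma^+)=\mathcal R_\lambda(\sigma^\circ)=\mathcal R_\lambda(\sigma^-),$$
so no stream is undecided. ∎

*Proof of Theorem 3.2.* Fix $j\in\mathcal T$, and let $R_j$ be the value of $R_\lambda$ when $\sigma_j$ is replaced by 1. Then $R_j\ge1$, and $R_j$ is independent of $\sigma_j$. If $j$ is rejected, Lemma 7.1(d) gives $\sigma_j\le R=R_j$. By (4) and (5),
$$E\,\frac{\mathbf 1\{j\in\mathcal R\}}{R\vee1}\le E\,\frac{\mathbf 1\{\sigma_j\le R_j\}}{R_j}\le\frac\alpha J .\tag{8}$$
Summing over $j\in\mathcal T$ bounds the FDR.

Suppose that $\lambda=J$ and $\sigma_j\le R_j$. Then $R_j$ is met for $\sigma$ as well, so $R\ge R_j$ and $j$ is rejected. The first inequality in (8) is then an equality, and so is the second under exact calibration. The FNR statements in both parts follow by applying the same argument to $\sigma'$ and using Lemma 7.1(c).

For the FDR in part 2, let $\rho_j\in[J]$ be the least $w\ge1$ such that fewer than $w$ of the *other* streams have rank at most $w$. Every $w<\rho_j$ is met, and exactly $\rho_j-1$ other streams have rank at most $\rho_j$. There are two cases.

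- If $\sigma_j\le\rho_j$, then $j$ is rejected and $R\ge\rho_j$.
- If $\sigma_j>\rho_j$, then $j$ is accepted and $|\mathcal A|=J+1-\rho_j$.

The step values satisfy $\alpha_w/w=\alpha(1-\alpha_w)/(J+1-w)$. Using independence and (5) twice,
$$\mathrm{FDR}\le\sum_{j\in\mathcal T}E\,\frac{\alpha_{\rho_j}}{\rho_j}\le\alpha\sum_{j\in\mathcal T}E\,\frac{\mathbf 1\{\sigma_j>\rho_j\}}{J+1-\rho_j}=\alpha\,E\,\frac{|\mathcal A\cap\mathcal T|}{|\mathcal A|\vee1}\le\alpha .\qquad∎$$

### 7.2 Proofs of the Results in Section 4

In this subsection $R$ and $V$ refer to the sequential stepup procedure, and the streams are independent and satisfy (1)–(4).

**Lemma 7.2.** *On an enlarged probability space there are independent uniform variables $p_j$, $j\in\mathcal T$, independent of the streams outside $\mathcal T$, such that*
$$N(s)=|\{j\in\mathcal T:p_j\le s\alpha/J\}|\qquad\text{satisfies}\qquad V\le N(R).$$
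*More precisely, $p_j\le R\alpha/J$ whenever $j\in\mathcal T$ is rejected.*

*Proof.* Let $\eta_j$ be the least $w$ for which the event in (1) occurs, or $J+1$ if there is none. As observed by Bartroff (2018), a rejected stream has $\eta_j\le R$. Indeed, its statistic is at least $b_R$ when it is rejected, and an earlier value at or below $a_1$ would have caused acceptance.

Let $F_j$ be the distribution function of $\eta_j$. Using independent auxiliary randomness, draw $p_j$ uniformly between $F_j(\eta_j-1)$ and $F_j(\eta_j)$. Then $p_j$ is uniform, and $p_j\le\eta_j\alpha/J$ when $\eta_j\le J$. ∎

Put $M_s=N(s)/s$. Let $\mathcal G_s$ be generated by $N(s),\dots,N(J)$ and the streams outside $\mathcal T$. Given $\mathcal G_{s+1}$, the count $N(s)$ is binomial with parameters $N(s+1)$ and $s/(s+1)$. Hence $M_J,M_{J-1},\dots,M_1$ is a martingale with mean $J_0\alpha/J$. This is the martingale used by Storey, Taylor and Siegmund (2004).

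*Proof of Theorem 4.1.*

**Upper bound.** By symmetry it suffices to treat the FDR. Call $j\in\mathcal F$ *safe* if its statistic reaches $b_1$ before falling to $a_J$. Safe streams are always rejected. By (2) and (3), each $j\in\mathcal F$ is safe with probability at least $1-\beta$. Let $Y$ be the number of safe streams and put $\kappa=(J_1+1)/(Y+1)$. Then
$$V+Y\le R\le V+J_1 .$$

Let $\tau$ be the largest $s\in[J]$ with $N(s)+J_1\ge s$, or 1 if there is none. This is a stopping time for the martingale above, so $EM_\tau=J_0\alpha/J$.

Suppose that $V\ge1$. Since $N(R)+J_1\ge R$, we have $\tau\ge R$. Also $N(\tau)+J_1=\tau$. This follows from maximality if $\tau<J$, and from $N(J)\le J_0$ if $\tau=J$. With $v=N(\tau)\ge V\ge1$,
$$\frac VR\le\frac{V}{V+Y}\le\frac v{v+Y}\le\kappa\,\frac v{v+J_1}=\kappa M_\tau .$$
In addition, $V/R\le M_R\le M^*:=\max_{s\le\tau}M_s$.

Doob's inequality gives $P(M^*\ge x\mid\mathcal G_\tau)\le M_\tau/x$, and $\kappa$ is $\mathcal G_\tau$-measurable. Therefore
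$$E\Big[\frac V{R\vee1}\,\Big|\,\mathcal G_\tau\Big]\le\int_0^{\kappa M_\tau}\min\Big\{1,\frac{M_\tau}x\Big\}\,dx=M_\tau(1+\log\kappa).$$
The variables $M_\tau$ and $\kappa$ are independent, so (7) gives the stated bound.

**Lower bound.** Take $b_w=-a_w=J+1-w$. Fix $q\in(0,1-\beta)$ and an integer $k<J$. Streams $1,\dots,k$ are alternatives and the rest are null. For $0\le m\le k$ put
$$g_m=\lfloor q(k-m)\rfloor,\qquad \ell_m=m+g_m+1,\qquad d_m=\ell_m-\ell_{m-1},$$
with $\ell_{-1}=0$. Then $d_m\ge0$ and $\ell_k=k+1$.

Divide the times $1,\dots,T$ into consecutive blocks labelled $m=k,k-1,\dots,0$, in that order. Block $m$ contains one time for each subset $B\subseteq\{m+1,\dots,k\}$ of size $g_m$. Each statistic equals 0 except as specified below, and all random choices are independent.

- Each alternative stream $i$ is *weak* with probability $\beta(J-k)/J$ and *strong* otherwise. At time $(m,B)$ it equals $b_{\ell_m}$ if $i\le m$, or if $i\in B$ and $i$ is strong. At time $T+1$ it equals $b_1$ if strong and $a_{J-k}$ if weak. At time $T+2$ it equals $b_1$.
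- Each null stream receives the label $m$ with probability $d_m\alpha/J$, for $0\le m\le k$. It then equals $b_{\ell_m}$ throughout block $m$, and $a_1$ at time $T+1$. A null stream with no label equals $a_1$ at time 1.

Condition (1) holds because $\sum_{m:\ell_m\le w}d_m\le w$. Conditions (2) and (3) are immediate.

Let $Y_m$ be the number of strong streams in $\{m+1,\dots,k\}$. Suppose that exactly one null stream is labelled, that its label is $m$, and that $Y_m\ge g_m$. The other $J-k-1$ nulls are accepted at time 1.

In a block $m'>m$, at most $\ell_{m'}-1$ statistics equal $b_{\ell_{m'}}$ at any time and no others are positive. So nothing is rejected there. In block $m$ some set $B$ consists of strong streams only. At the first such time $\ell_m$ statistics equal $b_{\ell_m}$, and the labelled null is rejected.

Weak streams with index above $m$ equal 0 throughout blocks $m,\dots,0$. They are accepted at time $T+1$, because by then $c\ge J-k-1$. Hence $V=1$ and $R\le1+m+Y_m$.

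As $J\to\infty$, the probability that exactly one null is labelled, with label $m$, tends to $d_m\alpha e^{-(k+1)\alpha}$. The law of $Y_m$ tends to the binomial law with parameters $k-m$ and $1-\beta$. With $Y_m$ now denoting this limit,
$$\liminf_{\alpha\to0}\frac{F(\alpha,\beta)}\alpha\ge\sum_{m=0}^k d_m\,E\,\frac{\mathbf 1\{Y_m\ge g_m\}}{1+m+Y_m}.\tag{9}$$

Fix $\delta\in(0,1-\beta-q)$ and let $k\to\infty$. Uniformly in $m\le k-\sqrt k$, Chebyshev's inequality gives $|Y_m-(1-\beta)(k-m)|\le\delta(k-m)$ with probability tending to one. On this event $Y_m\ge g_m$ and $m+Y_m\le(1-\beta+\delta)k+\beta m$.

The measures that put mass $d_m/k$ at $m/k$ converge weakly to an atom of mass $q$ at 0 plus $1-q$ times Lebesgue measure on $[0,1]$. The lower limit of the right side of (9) is thus at least
$$\frac q{1-\beta+\delta}+\int_0^1\frac{(1-q)\,dx}{1-\beta+\delta+\beta x}.$$
Letting $\delta\downarrow0$ and then $q\uparrow1-\beta$ gives $1+\log(1/(1-\beta))$. ∎

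For Theorem 4.2 we need to show that a small rejection count is hard to produce when large counts are likely.

**Lemma 7.3.** *For every integer $s\ge1$,*
$$P(V\ge1,\ R\le s)\le\alpha s\,\{P(R\le s)+\alpha\}.$$

*Proof.* We first show that raising the paths pointwise enlarges the rejected set and shrinks the accepted set at every time. Use primes for the run on the raised paths, and assume the claim up to time $n-1$.

Let $\mathcal S$ be the set rejected at time $n$ in the original run. The streams in $\mathcal S\setminus\mathcal R'_{n-1}$ are undecided in the primed run, because $\mathcal A'_{n-1}\subseteq\mathcal A_{n-1}$. Moreover $|\mathcal R'_{n-1}\cup\mathcal S|\ge|\mathcal R_{n-1}|+|\mathcal S|$. So these streams satisfy the rejection condition in the primed run. The argument for acceptances is symmetric, and the claim follows by induction.

Fix $z_0\in(a_J,b_J)$ and $j\in\mathcal T$. Let $R_j^0$ be the eventual number of rejections when $\Lambda^{(j)}$ is replaced by the constant $z_0$, so that $j$ is never decided. This variable is independent of stream $j$.

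If $j$ is rejected in the actual run, it never belongs to an accepted set. Replacing $\Lambda^{(j)}$ by $\Lambda^{(j)}\vee z_0$ then changes no decision, and monotonicity gives $R\ge R_j^0$. If $j$ is not rejected, the same reasoning with $\Lambda^{(j)}\wedge z_0$ gives $R\le R_j^0$. By Lemma 7.2,
$$P(j\in\mathcal R,\ R\le s)\le P(p_j\le s\alpha/J,\ R_j^0\le s)\le\frac{s\alpha}J\,P(R_j^0\le s),$$
and
$$P(R_j^0\le s)\le P(R\le s)+P(j\in\mathcal R)\le P(R\le s)+\alpha .$$
Summing over $j\in\mathcal T$ proves the lemma. ∎

*Proof of Theorem 4.2.* Write $h(n)=\sum_{i\le n}1/i$.

**Lower bound.** Let $S=\lfloor1/(\alpha L)\rfloor$ and $J\ge S$, and take $b_w=-a_w=J+1-w$. Statistics equal 0 except as specified.

- Streams $1,\dots,S-1$ are indifferent and deterministic. For $s\in[S]$, streams $1,\dots,s-1$ equal $b_s$ at time $S+1-s$.
- The other streams are null. Independently, each receives the label $s\in[S]$ with probability $\alpha/J$, and then equals $b_s$ at time $S+1-s$.
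- Every statistic equals $a_1$ at time $S+1$.

Conditions (1)–(3) hold for every $\beta$. Suppose that exactly one null is labelled, with label $s$. Nothing is rejected before time $S+1-s$, when this null and streams $1,\dots,s-1$ are rejected. No undecided statistic is positive afterwards, so $V/R=1/s$. Letting $J\to\infty$,
$$F^*(\alpha,\beta)\ge\alpha e^{-\alpha S}h(S)=\alpha\{L-\log L+\gamma-1+o(1)\}.$$

**Upper bound.** Fix $\varepsilon\in(0,1)$ and now put
$$s_0=\lfloor1/(\alpha L^3)\rfloor,\qquad S=\lfloor\varepsilon/\alpha\rfloor,\qquad y=P(R>s_0),\qquad t=y+L^{-3}.$$
Take $\alpha$ small enough that $1\le s_0\le S$. All $o(1)$ terms below are uniform over the models. Split the FDR as
$$\mathrm{FDR}\le E\Big[\frac1R;\,V\ge1\Big]+E\Big[\frac{(V-1)^+}{R};\,1\le R\le S\Big]+E\Big[\frac VR;\,R>S\Big]=:E_1+E_2+E_3 .$$
We use the identity $1/r=\sum_{s\ge r}1/\{s(s+1)\}$.

For $E_1$, let $\Pi(s)=P(V\ge1,\ R\le s)$ and $z=s_0+y/\alpha$. Then $\Pi(s)\le EN(s)\le\alpha s$, and $\Pi(s)\le\Pi(s_0)+y\le\alpha z$. For $s\le s_0$, Lemma 7.3 also gives $\Pi(s)\le\alpha s(1-y+\alpha)$. Hence
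$$\frac{E_1}\alpha\le\sum_{s\ge1}\frac{\min(s,z)}{s(s+1)}-(y-\alpha)\sum_{s\le s_0}\frac1{s+1}.$$
Since $z\ge s_0\to\infty$ and $\alpha z\le t$, the first sum is at most
$$h(\lfloor z\rfloor+1)\le L+\log t+\gamma+o(1).$$
The second sum lies between $L-3\log L-1$ and $L$. Therefore
$$E_1/\alpha\le L+\log t+\gamma-y(L-3\log L-1)+o(1).$$

For $E_2$, use $E(N(s)-1)^+\le E\binom{N(s)}2\le\alpha^2s^2/2$. By Lemma 7.2,
$$E_2\le\frac{\alpha^2}2\sum_{s\ge1}\frac{\min(s,S)^2}{s(s+1)}\le\alpha^2S\le\alpha\varepsilon .$$

The term $E_3$ vanishes if $S\ge J$. Otherwise
$$EM_{S+1}^2\le\alpha^2+\frac{\alpha}{S+1}\le\frac{2\alpha^2}{\varepsilon}.$$
On $\{R>S\}$ we have $V/R\le\max_{S<s\le J}M_s$, and $P(R>S)\le y$. The Cauchy–Schwarz inequality and Doob's $L^2$ inequality give
$$E_3\le3\alpha\sqrt{y/\varepsilon}\le\alpha\Big(\varepsilon+\frac{9y}{4\varepsilon^2}\Big).$$

Put $L'=L-3\log L-1-9/(4\varepsilon^2)$, so that $L'/L\to1$ and $yL'=tL'+o(1)$. Adding the three bounds,
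$$\mathrm{FDR}/\alpha\le L+\gamma+(\log t-tL')+2\varepsilon+o(1).$$
For all $t>0$ we have $\log t-tL'\le-\log L'-1$. So the right side is at most $L-\log L+\gamma-1+2\varepsilon+o(1)$, and $\varepsilon$ is arbitrary. ∎

### 7.3 Proof of Theorem 5.1

Let $j\in\mathcal F$, and let $Y$ be the number of other streams in $\mathcal F$ with rank 1. By (5), each of these $J_1-1$ streams has rank 1 with probability at least $1-\beta$. By Lemma 7.1(a), $R\ge Y$. Every window $w$ that is treated therefore satisfies
$$w\ge\min\{\lambda,\ R\vee1\}\ge(Y+1)/2 .$$
It follows that $N_j$ is at most the first time at which $\Lambda^{(j)}$ exceeds
$$b^*=\log\frac{2J}{\alpha(Y+1)} .$$
This level is positive and independent of stream $j$.

For a random walk with increments $Z$ of positive mean, the expected overshoot over any nonnegative level is at most $E(Z^+)^2/EZ$ (Lorden, 1970). Conditioning on $Y$ and using Wald's identity gives
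$$EN_j\le\frac{Eb^*}{I_j}+\frac{EZ_j^2}{I_j^2}.$$
By (7), $Eb^*\le\log[2J/\{(1-\beta)\alpha J_1\}]$. The bound for $j\in\mathcal T$ follows in the same way from Lemma 7.1(c), since $J+1-\lambda\ge J/2$. ∎
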